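\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{hip}[teo]{Hypothesis}
\newtheorem{ej}[teo]{Examples}

\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\coker}{coker}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{Finiteness of leaps of integrable derivations over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

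\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated algebra over an arbitrary Noetherian ring $k$. We prove that the chain of modules of $m$-integrable derivations of $A$, in the sense of Hasse-Schmidt, reaches the module of $\infty$-integrable derivations after finitely many steps. The same holds for $F$-finite Noetherian rings and for quotients of power series rings over complete Noetherian local rings. The sets of leaps of finitely generated $k$-algebras are exactly the finite sets of powers of primes not invertible in $k$.
\end{abstract}

\begin{center} INTRODUCTION \end{center}

Fix a commutative ring $k$ and a commutative $k$-algebra $A$. For $1\le m\le\infty$, the Hasse-Schmidt derivations of length $m$ (\cite{HS}, \cite[\S 27]{Ma}) are the families $D=(D_i)_{0\le i\le m}$ of $k$-linear endomorphisms of $A$, with $D_0=\Id$, for which $x\mapsto\sum D_i(x)t^i$ is multiplicative modulo $t^{m+1}$. They form a group $\HS_k(A;m)$. Their components $D_1$ make up the $A$-module $\IDer_k(A;m)$ of $m$-integrable derivations, and so there is a chain
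$$
\Der_k(A)=\IDer_k(A;1)\supseteq\IDer_k(A;2)\supseteq\cdots\supseteq\IDer_k(A;\infty).
$$
One says that $A$ has a leap at $n$ when $\IDer_k(A;n-1)\ne\IDer_k(A;n)$.

Tirado Hern\'andez \cite[Theorem 4.1]{Ti} showed that in characteristic $p$ every leap is a power of $p$. Closely related results over $\mathbb Z_{(p)}$ go back to Gerstenhaber \cite{Ge} (see the account in \cite{BR}). This leaves open whether the number of leaps is finite, and whether a derivation which is $m$-integrable for all finite $m$ is $\infty$-integrable. For finitely generated algebras these questions are due to Narv\'aez Macarro \cite[Questions 3.6.1 and 3.6.5]{Na}. Both have a positive answer for Artin algebras (\cite{Ge}, \cite[Lemma 2]{BR}), and finiteness was obtained for unibranch curves in \cite{NT2} and for reduced curves in \cite{BT}. The strongest earlier result that we know is Miyamoto's \cite{Mi2}. He answers both questions for algebras essentially of finite type over an algebraically closed field of positive characteristic, and deduces the finiteness of leaps over perfect fields. His proof uses that $A$ is finite over $A^p$. That fails over general fields and has no meaning over $\mathbb Z$.

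Our goal is to answer both questions with no restriction on the Noetherian base ring.

\begin{main}
Let $A$ be a Noetherian $k$-algebra satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $A$ is essentially of finite type over $k$;
\item[(b)] $A$ has prime characteristic $p$ and is a finite $A^p$-module;
\item[(c)] $k$ is a complete Noetherian local ring and $A$ is a quotient of $k[[x_1,\dots,x_n]]$.
\end{itemize}
Then $A$ has finitely many leaps. If $c$ is the largest one ($c=1$ if there are none), then
$$\IDer_k(A;c)=\IDer_k(A;\infty).$$
More generally, for each $m\ge1$, the truncation to length $m$ of any Hasse-Schmidt derivation of length $cm$ is $\infty$-integrable, and $cm$ is the least length with this property.
\end{main}

No hypothesis of excellence, flatness or reducedness is needed. In (a) neither the Noetherian condition nor the finiteness condition can be dropped, and (c) is false over a general Noetherian ring $k$. Our proof does not give an explicit upper bound for $c$.

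The proof adapts N\'eron's smoothening process \cite[Chapter 3 and \S 7.1]{BLR} to a base of any dimension, and yields a linear approximation theorem of the kind proved by Greenberg \cite{Gr} over discrete valuation rings. It shares with \cite{Mi2} the outline of a Noetherian induction ending in a module of finite length. The new point is that Hasse-Schmidt derivations act on their own defining equations, and this forces the centres of the smoothening to be smooth.

The sections are arranged as follows.

Section 1 fixes the notation and recalls Gerstenhaber's obstruction classes.

Section 2 collects the facts that hold for every algebra. They locate the leaps and identify the best constant in the theorem. In substance they are due to \cite{Ge} and \cite{Ti} (see also \cite[\S 2]{Mi1}); we give short proofs valid over any base ring.

Section 3 is the core of the paper. It proves the approximation theorem for homogeneous systems of equations.

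Section 4 deduces the theorem above, describes all possible sets of leaps, and gives the counterexamples.

\begin{center}
Every ring considered below is commutative and has a unit.
\end{center}

\section{Hasse-Schmidt derivations}

Put $A[|t|]_m=A[t]/(t^{m+1})$ and $A[|t|]_\infty=A[[t]]$. An element $D\in\HS_k(A;m)$ is the same thing as a $k$-algebra map $\varphi_D=\sum D_it^i:A\to A[|t|]_m$ which is the identity modulo $t$. The group law is $(D\circ E)_n=\sum_{i+j=n}D_i\circ E_j$, and $\tau_r$ denotes truncation to length $r$. For $a\in A$ we have $(a^iD_i)_i\in\HS_k(A;m)$, which is why $\IDer_k(A;m)$ is an $A$-module.

\begin{Def}
An element $D\in\HS_k(A;m)$ is \emph{$n$-integrable} if it is the truncation of an element of $\HS_k(A;n)$. For an ideal $I$, it is \emph{$I$-logarithmic} if $D_i(I)\subseteq I$ for all $i$; we then write $D\in\HS_k(\log I;m)$.
\end{Def}

We also need two variables. Let $q\in\{1,2\}$ and $0\ne\alpha\in\mathbb N^q$. Write $\beta<\alpha$ if $\beta\le\alpha$ componentwise and $\beta\ne\alpha$. Let $\HS_k(A;<\alpha)$ be the group of families $D=\sum_{\beta<\alpha}D_\beta s^\beta$ of $k$-linear maps with $D_0=\Id$ and $D_\beta(xy)=\sum_{\beta'+\beta''=\beta}D_{\beta'}(x)D_{\beta''}(y)$. For $q=1$ we have $\HS_k(A;<n)=\HS_k(A;n-1)$. If $\beta\neq0$ and $E$ is a Hasse-Schmidt derivation of length $\max\{j\mid j\beta<\alpha\}$, then $E(s^\beta):=\sum_jE_js^{j\beta}$ belongs to $\HS_k(A;<\alpha)$.

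\begin{Def}
Let $T$ be the group of $k$-bilinear maps $A\times A\to A$, modulo the maps $(x,y)\mapsto\theta(xy)-x\theta(y)-\theta(x)y$ with $\theta:A\to A$ a $k$-linear map. For $D\in\HS_k(A;<\alpha)$, let $\ob_\alpha(D)\in T$ be the class of
$$
(x,y)\longmapsto\sum_{\beta+\beta'=\alpha,\ \beta,\beta'\ne0}D_\beta(x)D_{\beta'}(y).
$$
We put $O_n=\ob_n(\HS_k(A;n-1))$, so that $O_1=0$, and $O'_n=\sum_{d\mid n,\,d<n}O_d$.
\end{Def}

\begin{lem}\label{ob}
\begin{enumerate}
\item An element $D\in\HS_k(A;n-1)$ is $n$-integrable if and only if $\ob_n(D)=0$.
\item The map $\ob_\alpha$ is a group homomorphism.
\item The class $\ob_\alpha(E(s^\beta))$ equals $\ob_d(E)$ if $\alpha=d\beta$, and is zero if $\alpha\notin\mathbb N\beta$. In particular $O_d\subseteq O_n$ when $d\mid n$, and each element of $O'_n$ has the form $\ob_n(E)$ with $E_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts 1 and 3 follow from the definition; the last claim in 3 also uses 2. For 2, add to $D$ an arbitrary $k$-linear component of index $\alpha$. The result is a $k[s]$-linear endomorphism $\tilde D$ of $A[s]/(s^\beta\mid\beta\not\le\alpha)$, and
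$$\tilde D(x)\tilde D(y)-\tilde D(xy)=\omega(x_0,y_0)s^\alpha,$$
where $x_0,y_0$ are the constant terms and $\omega$ represents $\ob_\alpha(D)$. Since these endomorphisms are the identity modulo $(s)$, the maps $\omega$ add under composition.
\end{proof}

\section{Integrability results for arbitrary algebras}

In this section $k$ and $A$ are arbitrary. The next proof combines the substitution $t=s_1+s_2$ of \cite{Ti} with the factorization by slopes of \cite{NT1}.

\begin{lem}\label{binom}
For $0<i<n$ we have $\binom ni O_n\subseteq O_{\gcd(n,i)}$.
\end{lem}

\begin{proof}
Let $D\in\HS_k(A;n-1)$, $\alpha=(i,n-i)$ and $G=\sum D_j(s_1+s_2)^j\in\HS_k(A;<\alpha)$. Vandermonde's identity gives $\ob_\alpha(G)=\binom ni\ob_n(D)$.

Suppose $G\ne\Id$. Among the rays containing some index $\beta'\ne0$ with $G_{\beta'}\ne0$, take the one of least slope, and let $\beta$ be its primitive vector. If two vectors of slope at least that of $\beta$ have their sum on the ray, then both lie on the ray. Hence $E=(G_{j\beta})_j$ is a Hasse-Schmidt derivation, and the nonzero components of $E(s^\beta)^{-1}\circ G$ of nonzero index have larger slope. Repeating this, we write $G$ as a product of factors $E^\beta(s^\beta)$, one for each primitive vector $\beta<\alpha$. By Lemma \ref{ob}, only $\beta=\alpha/\gcd(n,i)$ can contribute to $\ob_\alpha(G)$, and its contribution lies in $O_{\gcd(n,i)}$.
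\end{proof}

\begin{prop}\label{pp}
Let $n\ge2$. If $n$ is not a prime power, then $O_n=O'_n$ and $A$ has no leap at $n$. If $n$ is a power of the prime $p$, then $nO_n=0$ and $p\cdot\IDer_k(A;n-1)\subseteq\IDer_k(A;n)$.
\end{prop}

\begin{proof}
The greatest common divisor $g$ of the numbers $\binom ni$, $0<i<n$, is $1$ in the first case and $p$ in the second. Lemma \ref{binom} gives $gO_n\subseteq O'_n$ and, for $i=1$, $nO_n=0$. Given $D\in\HS_k(A;n-1)$, choose $E$ with $E_1=0$ and $\ob_n(E)=g\ob_n(D)$. Then $D^g\circ E^{-1}$ is $n$-integrable, and its first component is $gD_1$.
\end{proof}

\begin{lem}\label{lead}
Let $1\le e\le N$ and let $D\in\HS_k(A;N)$ satisfy $D_i=0$ for $0<i<e$. Then $D_e\in\IDer_k(A;\lfloor N/e\rfloor)$. Moreover
$$D=E^e(t^e)\circ E^{e+1}(t^{e+1})\circ\cdots\circ E^N(t^N)$$
for some $E^j\in\HS_k(A;\lfloor N/j\rfloor)$ with $E^e_1=D_e$.
\end{lem}

\begin{proof}
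We use induction on $N$. For a given $N$, the first assertion (for all $e$) implies the second, by removing one factor at a time. The first is clear if $e=N$, and follows by truncation if $e\nmid N$.

So let $N=em$ with $m\ge2$, and factor $\tau_{N-1}D$. Then $E^e$ has length $m-1$, so Proposition \ref{pp} settles the case where $m$ is not a prime power. Let $m$ be a power of $p$. Since $\ob_N(\tau_{N-1}D)=0$, Lemma \ref{ob} gives
$$\ob_m(E^e)=-\sum_{j\mid N,\ e<j<N}\ob_{N/j}(E^j)\in\sum_{d<m}O_d.$$
By Proposition \ref{pp}, the last group is the sum of $O_{m/p}$ and a group killed by an integer prime to $p$. As $\ob_m(E^e)$ is killed by $m$, it lies in $O_{m/p}$. So it equals $\ob_m(E)$ with $E_1=0$, and $E^e\circ E^{-1}$ extends to an $m$-integral of $D_e$.
\end{proof}

\begin{prop}\label{sharp}
Suppose that $A$ has no leap greater than $c\ge1$, and let $m\ge1$. Then $\tau_mD$ is $\infty$-integrable for every $D\in\HS_k(A;cm)$. If $c$ is a leap, there is $D\in\HS_k(A;cm-1)$ such that $\tau_mD$ is not $cm$-integrable.
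\end{prop}

\begin{proof}
Let $n>c$ and $D\in\HS_k(A;n-1)$. There is $E\in\HS_k(A;n)$ with $E_1=D_1$. The first component of $D\circ(\tau_{n-1}E)^{-1}$ vanishes, so Lemmas \ref{lead} and \ref{ob} show that its obstruction, which is $\ob_n(D)$, lies in $O'_n$. Thus $O_n=O'_n$ for $n>c$. By induction, $O_n=\sum_{d\mid n,\,d\le c}O_d$ for all $n$.

It follows that any $D\in\HS_k(A;n-1)$ becomes $n$-integrable after multiplication by factors $E^d(t^{n/d})$ with $d\le c$. These factors do not change the components of index less than $n/c$. Apply this for $n=cm+1,cm+2,\dots$ in turn. Each component is eventually constant, and the limit is an $\infty$-integral of $\tau_mD$.

If $c$ is a leap, choose $E\in\HS_k(A;c-1)$ with $E_1\notin\IDer_k(A;c)$ and put $D=E(t^m)\in\HS_k(A;cm-1)$. By Lemma \ref{lead}, $\tau_mD$ is not $cm$-integrable.
\end{proof}

\section{Extending the jets of a homogeneous system}

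In this section $B$ is a Noetherian ring. For a finite set of variables $y=(y_1,\dots,y_n)$, the symbol $B\{y\}$ has one of two meanings, fixed once and for all:
$$
(1+(y))^{-1}B[y]\quad\text{(algebraic case)},\qquad B[[y]]\quad\text{(formal case)}.
$$
It is a Noetherian subring of $B[[y]]$, stable under Hasse derivatives. In the formal case, and only then, we assume the following.

\begin{hip}\label{H}
For each prime ideal $\fp$ such that $R=B/\fp$ has characteristic $p>0$, there is a nonzero map $\phi:R\to R$ which is \emph{$p^{-1}$-linear}, that is, additive with $\phi(a^pb)=a\phi(b)$.
\end{hip}

\subsection{Systems and their jets}

\begin{Def}
A \emph{system} $X$ consists of a ring $P=B\{y\}$ and an ideal $I\subseteq(y)$. Let $B'$ be a localization of $B$. An \emph{$m$-jet} of $X$ over $B'$ is a tuple $\gamma\in(tB'[|t|]_m)^n$ with $f(\gamma)=0$ for all $f\in I$. For $m=\infty$ we speak of an \emph{arc}. The coefficient of $t$ in $\gamma$ is its \emph{tangent vector}. Jets have finite length $m\ge1$, and are over $B$, unless we say otherwise.
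\end{Def}

Fix a vector $F=(F_1,\dots,F_r)$ of generators of $I$, and let $L:B^n\to B^r$ be its linear part. The $1$-jets form the module $\Theta(X)=\ker L$. Regard an $m$-jet $\gamma$ as a tuple of polynomials of degree at most $m$. There is $o\in B^r$ such that, for all $v\in B^n$,
\begin{equation}\label{ext}
F(\gamma+vt^{m+1})\equiv(o+Lv)\,t^{m+1}\pmod{t^{m+2}}.
\end{equation}
So $\gamma$ extends to an $(m+1)$-jet if and only if the class $o(\gamma)\in\coker L$ of $o$ is zero. In that case the extensions form a torsor under $\Theta(X)$. The same holds over any localization. Let $\Ob(X)\subseteq\coker L$ be the submodule generated by the classes $o(\gamma)$ of all jets, and let $Z(X)\subseteq\operatorname{Spec}B$ be its support, which is closed.

\begin{lem}\label{scale}
If $\gamma$ is a jet over $S^{-1}B$, then $\gamma(st)$ is the image of a jet over $B$ for some $s\in S$. Consequently $\Ob(X)_\fq$ is generated by the classes of the jets over $B_\fq$, and $\fq\notin Z(X)$ if and only if every jet over $B_\fq$ extends by one step.
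\end{lem}

\begin{proof}
After one substitution $t\mapsto st$, the tuple $\gamma$ lifts to a tuple $\gamma_1$ over $B$. The finitely many coefficients of $F(\gamma_1)$ are killed by some $s'\in S$, and the constant one is zero. Hence $\gamma_1(s't)$ is a jet. For the rest, note that $o(\gamma(st))=s^{m+1}o(\gamma)$ if $\gamma$ has length $m$.
\end{proof}

The next lemma is the usual rescaling argument from Eisenstein's theorem on algebraic power series.

\begin{lem}\label{eis}
Let $\fp$ be a minimal element of $Z(X)$ and $f\in\fp$. There is $a\ge1$ such that, for each $v\in\Theta(X)_\fp$, the vector $f^av$ is tangent to an arc over $B_\fp$.
\end{lem}

\begin{proof}
We work over $B_\fp$. The module $\Ob(X)_\fp$ has finite length, so it lies in the $f$-power torsion of $(\coker L)_\fp$. Replacing $f$ by a power, we may assume that $f$ kills this torsion.

We construct $v_1=v,v_2,\dots$ so that each $\gamma=f\sum_{i\le m}v_it^i$ is an $m$-jet. The coefficient of $t^{m+1}$ in $F(\gamma)$ comes from terms of degree at least two, so it has the form $f^2h$. Its class lies in $\Ob(X)_\fp$, so the class of $h$ is $f$-power torsion. Therefore $fh=-Lv_{m+1}$ for some $v_{m+1}$. By (\ref{ext}), $\gamma+fv_{m+1}t^{m+1}$ is an $(m+1)$-jet.
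\end{proof}

\begin{Def}
A property holds \emph{for deep jets} of $X$ if there is $c\ge1$ such that, for every $m\ge1$, it holds for the $m$-truncation of every $cm$-jet of $X$.
\end{Def}

The constant $c$ can always be increased, so finitely many such properties hold simultaneously.

For finite $m$, an element $D\in\HS_B(P;m)$ is given by Taylor substitution: $\varphi_D(f)=f(\sigma)$, where $\sigma=\varphi_D(y)$ can be any tuple in $P[|t|]_m$ congruent to $y$ modulo $t$. Put $\gamma_D=\sigma|_{y=0}$, so that $f(\gamma_D)=\sum_j(D_jf)(0)\,t^j$. If $D$ is $I$-logarithmic, then $\gamma_D$ is an $m$-jet.

\begin{Def}
The system $X$ is \emph{homogeneous} if deep jets have the form $\gamma_D$, with $D$ an $I$-logarithmic Hasse-Schmidt derivation of $P$ over $B$ of the same length as the jet.
\end{Def}

\subsection{The centre attached to a prime ideal}

Fix a homogeneous system $X$ and a prime ideal $\fp\subset B$. Let $R=B/\fp$, let $K$ be its fraction field, and let $Q$ be the localization of $P$ at the prime ideal $(\fp,y)$. Define
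$$
\fa=\{g\in P\mid g(\gamma)\equiv0\bmod\fp\ \text{ for deep jets }\gamma\}.
$$
This is an ideal with $I+\fp P\subseteq\fa\subseteq(\fp,y)$. It is finitely generated, so one constant $c$ serves for all its elements. Also $\fa$ is the contraction of $\fa Q$, because an element outside $(\fp,y)$ takes a unit value in $K[|t|]_m$ at every $m$-jet. For $g\in P$, let $dg\in K^n$ be the linear part of $g$ modulo $\fp$. Let $V$ be the $K$-span of the vectors $dg$ with $g\in\fa$.

\begin{lem}\label{stable}
Deep jets have the form $\gamma_D$, with $D$ both $I$-logarithmic and $\fa$-logarithmic.
\end{lem}

\begin{proof}
Let $c$ be a constant for $\fa$, and let $D\in\HS_B(\log I;N)$. We show by induction on $i$ that $D_i(\fa)\subseteq\fa$ whenever $c(i+1)\le N$.

Let $g\in\fa$, $m\ge1$ and $\nu=m+1$, and let $\gamma$ be a jet of length $M=c(i+1)\nu$. Since $N\nu\ge M$, the formula
$$f\longmapsto\sum_{j\le N}(D_jf)(\gamma)\,t^{\nu j}$$
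defines a $B$-algebra map $P\to B[|t|]_M$. It kills $I$ and sends $y$ into $(t)$, so it is evaluation at an $M$-jet $\gamma'$. Take $f=g$ and work modulo $(\fp,t^{(i+1)\nu})$. The sum $g(\gamma')$ vanishes because $g\in\fa$. The terms with $j<i$ vanish by induction, and those with $j>i$ vanish trivially. Hence $(D_ig)(\gamma)\equiv0$ modulo $(\fp,t^{m+1})$. As $M\le2c(i+1)m$, we get $D_ig\in\fa$.

In particular, $\tau_mD$ is $\fa$-logarithmic for every $D\in\HS_B(\log I;2cm)$. The lemma now follows from homogeneity.
\end{proof}

\begin{prop}\label{smooth}
If $g_1,\dots,g_e\in\fa$ and $dg_1,\dots,dg_e$ is a basis of $V$, then $\fa Q=(\fp,g_1,\dots,g_e)Q$.
\end{prop}

\begin{proof}
\emph{Step 1: the Jacobian minors of order $e+1$ of elements of $\fa$ belong to $\fa$.} Let $\gamma=\gamma_D$ be an $m$-jet as in Lemma \ref{stable}, and let $\Sigma$ be the Jacobian matrix of $\sigma=\varphi_D(y)$ at $y=0$. It is invertible, being the identity modulo $t$. For $f\in\fa$, differentiate $f(\sigma)=\sum(D_jf)t^j$ at $y=0$. Over $K[|t|]_m$ we obtain
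$$(\nabla f)(\gamma)\cdot\Sigma=\sum_jd(D_jf)\,t^j\in V\otimes_KK[|t|]_m.$$
So all the gradients $(\nabla f)(\gamma)$ lie in one free module of rank $e$. The minors of order $e+1$ therefore vanish modulo $\fp$ on deep jets.

\emph{Step 2: coordinates.} The ring $\mathcal O=Q/\fp Q=R\{y\}_{(y)}$ is Noetherian and local, with completion $K[[y]]$. Put $\fb=\fa\mathcal O$. After renumbering, $x=(g_1,\dots,g_e,z)$ with $z=(y_{e+1},\dots,y_n)$ is a system of coordinates of $K[[y]]$. The Jacobian matrix of $x$ is invertible over $\mathcal O$, so the derivations $\partial/\partial x_i$ preserve $\mathcal O$. By Cramer's rule, for $h\in\fa$ the element $\partial h/\partial z_j$ is a unit times a Jacobian minor of order $e+1$ of $(g_1,\dots,g_e,h)$. By Step 1, $\fb$ is stable under the $\partial/\partial z_j$. Since $g_i\in\fb$, it is also stable under all the operators $x_i\,\partial/\partial x_i$.

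Let $\rho:K[[x]]\to K[[z]]$ be the map that sets the $g_i$ equal to zero. By faithful flatness of completion, it suffices to prove $\rho(\fb)=0$. Suppose not, and choose $h\in\fb$ such that $\rho(h)\ne0$ has the least possible order $\nu$. Then $\nu\ge1$. By minimality, all partial derivatives of the initial form of $\rho(h)$ vanish. This is impossible in characteristic zero. So $K$ has characteristic $p>0$, and the initial form belongs to $K[z^p]$.

\emph{Step 3: extracting a $p$-th root.} The operator $\Pi=\prod_i\bigl(1-(x_i\,\partial/\partial x_i)^{p-1}\bigr)$ preserves $\fb$. It keeps exactly those monomials in $x$ whose exponents are all divisible by $p$. Replace $h$ by $s^p\Pi(h)$, where $s\in R\{y\}\setminus(y)$ is chosen to clear denominators. This does not change $\nu$. Now $h$ lies in the image $\bar\fa$ of $\fa$ in $R\{y\}$, it is a polynomial in the algebraic case, and
$$h=\sum_\alpha c_\alpha x^{p\alpha}=\sum_\alpha a_\alpha y^{p\alpha},\qquad c_\alpha\in K,\ a_\alpha\in R.$$
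Let $c_\beta x^{p\beta}$ be a nonzero term of the initial form of $\rho(h)$.

There is a $p^{-1}$-linear map $\phi:K\to K$ with $\phi(c_\beta)\ne0$ and $\phi(a_\alpha)\in R$ for all $\alpha$. In the algebraic case, take a $K^p$-linear form $K\to K^p$ not killing $c_\beta$, compose it with the $p$-th root, and multiply by a common denominator of the finitely many values at the $a_\alpha$. In the formal case, extend the map of Hypothesis \ref{H} to $K$ by $\phi(a/b^p)=\phi(a)/b$. There is $a/b^p\in K$ with $\phi(ac_\beta/b^p)\ne0$, and the map $\phi(a\,\cdot)$ has the required properties.

On a power series ring over $K$, in variables $u$, define $\Phi(\sum b_\alpha u^\alpha)=\sum\phi(b_{p\alpha})u^\alpha$. This operator is additive and continuous, and $\Phi(bf^p)=\phi(b)f$ for every $b\in K$ and every series $f$. Applying it in the variables $y$, we get
$$h':=\Phi(h)=\sum\phi(a_\alpha)y^\alpha=\sum\phi(c_\alpha)x^\alpha\in R\{y\}.$$
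Applying it in the variable $t$, we get $h'(\gamma)=\Phi(h(\gamma))$ for all $\gamma\in(tK[[t]])^n$. Thus $h(\gamma)\equiv0\bmod t^{pm+1}$ implies $h'(\gamma)\equiv0\bmod t^{m+1}$. Since $h\in\bar\fa$, it follows that $h'\in\bar\fa$. But $\rho(h')$ contains the nonzero term $\phi(c_\beta)x^\beta$, of degree $\nu/p<\nu$. This contradicts the choice of $\nu$.
\end{proof}

\subsection{Modifying a system along its centre}

Write $\fp=(\pi_1,\dots,\pi_l)$. Choose finitely many $g_i\in(y)$ such that $\fa=\fp P+(g_i)_i$, and take new variables $w_{ij}$. The \emph{modification of $X$ at $\fp$} is the system $X'$ given by
$$P'=B\{y,w\},\qquad I'=IP'+\Bigl(g_i-\sum_j\pi_jw_{ij}\Bigr)_i.$$
Forgetting $w$ sends jets of $X'$ to jets of $X$. A jet in the image is said to \emph{lift} to $X'$.

\begin{lem}\label{mod}
\begin{enumerate}
\item Deep jets of $X$ lift to $X'$.
\item The system $X'$ is homogeneous.
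\item If $\fq\in Z(X')$, then $\fq\in Z(X)$ or $\fq\supseteq\fp$.
\item Each vector in the kernel of $\Theta(X')_\fp\to\Theta(X)_\fp$ is tangent to an arc over $B_\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
1. For deep jets $\gamma$, the series $g_i(\gamma)$ has coefficients in $\fp$ and no constant term.

2. If $(\gamma,\omega)$ is the $m$-truncation of a $cm$-jet of $X'$, then $\gamma$ is the $m$-truncation of a $cm$-jet of $X$. So for deep jets $(\gamma,\omega)$ we have $\gamma=\gamma_D$, with $D$ as in Lemma \ref{stable}. Since $D$ is $\fa$-logarithmic, we can write in $P[|t|]_m$
$$\varphi_D(g_i)=\sum_{i'}M_{ii'}g_{i'}+\sum_j\pi_jb_{ij},$$
where modulo $t$ the matrix $M$ is the identity and $b_{ij}=0$. Setting $y=0$ gives $g_i(\gamma)=\sum_j\pi_jb_{ij}|_{y=0}$. Hence the elements $\xi_{ij}=\omega_{ij}-b_{ij}|_{y=0}$ of $tB[|t|]_m$ satisfy $\sum_j\pi_j\xi_{ij}=0$. Extend $D$ to $D'\in\HS_B(P';m)$ by
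$$\varphi_{D'}(w_{ij})=\sum_{i'}M_{ii'}w_{i'j}+b_{ij}+\xi_{ij}.$$
Then $\varphi_{D'}(g_i-\sum_j\pi_jw_{ij})=\sum_{i'}M_{ii'}(g_{i'}-\sum_j\pi_jw_{i'j})$. So $D'$ is $I'$-logarithmic, and $\gamma_{D'}=(\gamma,\omega)$.

3. Suppose $\fq\notin Z(X)$ and $\fq\not\supseteq\fp$. Then some $\pi_j$ is a unit in $B_\fq$. To extend a jet $(\gamma,\omega)$ over $B_\fq$, extend $\gamma$ and solve the new equations for the $w_{ij}$ with that index $j$. Now apply Lemma \ref{scale}.

4. Such a vector is $(0,\xi)$ with $\sum_j\pi_j\xi_{ij}=0$ for all $i$, and $(0,\xi t)$ is an arc.
\end{proof}

\subsection{Removing the obstructions}

Now let $\fp$ be a minimal element of $Z(X)$. Put $X_0=X$, and let $X_{j+1}$ be the modification of $X_j$ at $\fp$. All these systems are homogeneous. We denote their data by $P_j$, $I_j$, $L_j$, $Q_j$ and $\fa_j$.

\begin{lem}\label{krull}
If an $m$-jet $\gamma$ of $X_i$ over $B_\fp$ lifts to $X_j$ for every $j\ge i$, then it extends to an $(m+1)$-jet of $X_i$ over $B_\fp$.
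\end{lem}

\begin{proof}
We claim that for each $j\ge i$ there is a finite family $u$ in $I_j$, whose linear parts modulo $\fp$ are linearly independent over $K$, such that
\begin{equation}\label{div}
I_iQ_j\subseteq(u)Q_j+\fp^{j-i}Q_j.
\end{equation}
For $j=i$ take the empty family. Assume (\ref{div}) for $j$. Choose elements $\rho_\nu\in\fp^{j-i}$ forming a minimal system of generators of $\fp^{j-i}B_\fp$, and let $f\in I_i$. For some $s\in P_j$ which is a unit in $Q_j$, we have
$$sf\equiv\sum_\nu\rho_\nu f_\nu\pmod{(u)P_j},\qquad f_\nu\in P_j.$$
Every jet $\eta$ of $X_j$ over $B$ then satisfies $\sum\rho_\nu f_\nu(\eta)=0$. By minimality of the $\rho_\nu$, all coefficients of each $f_\nu(\eta)$ lie in $\fp$. Therefore $f_\nu\in\fa_j$.

Among the generators of $\fa_j$ used to define $X_{j+1}$, choose a family $h$ such that $(du,dh)$ is a basis of the space $V$ of $X_j$. Proposition \ref{smooth} gives $\fa_jQ_j=(\fp,u,h)Q_j$. Let $u'\subset I_{j+1}$ be the family of new equations attached to $h$, so that $u'\equiv h$ modulo $\fp$. Then $\fa_jQ_{j+1}\subseteq(\fp,u,u')Q_{j+1}$, and so $f\in(u,u')Q_{j+1}+\fp^{j+1-i}Q_{j+1}$. The family $(u,u')$ proves the claim for $j+1$.

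Now lift $\gamma$ to $X_j$. The linear part of $u$ is surjective over $B_\fp$. By (\ref{ext}), the lift extends to a tuple $\tilde\gamma$ of length $m+1$ with $u(\tilde\gamma)=0$. Evaluation at $\tilde\gamma$ is defined on $Q_j$, so (\ref{div}) shows that $I_i$ vanishes at $\tilde\gamma$ modulo $\fp^{j-i}$. Hence $o(\gamma)\in\fp^{j-i}(\coker L_i)_\fp$. This holds for all $j$, so $o(\gamma)=0$ by Krull's intersection theorem.
\end{proof}

\begin{prop}\label{drop}
For large $i$ we have $Z(X_i)\subseteq Z(X)\setminus\{\fp\}$.
\end{prop}

\begin{proof}
Lemma \ref{mod}(3) gives $Z(X_i)\subseteq Z(X)$, since $Z(X)$ is closed and contains $\fp$. It remains to show that $\fp\notin Z(X_i)$ for large $i$. Put $\Theta_i=\Theta(X_i)_\fp$, and for $j\ge i$ let $W_{ij}$ be the image of $\Theta_j\to\Theta_i$. Truncating an arc far enough and applying Lemmas \ref{scale} and \ref{mod}(1), we get:
\begin{equation}\label{arcs}
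\text{the tangent vector of an arc of $X_i$ over $B_\fp$ lies in $W_{ij}$ for all $j\ge i$.}
\end{equation}
Apply Lemma \ref{eis} to generators of $\fp$. By (\ref{arcs}), there is $a$ such that $\fp^a\Theta_0\subseteq W_{0j}$ for all $j$. The module $\Theta_0/\fp^a\Theta_0$ has finite length. So the descending chain $(W_{0j})_j$ is constant from some index $i_0$ on.

Next, $\ker(\Theta_i\to\Theta_0)\subseteq W_{ij}$ for all $j\ge i$. This is trivial for $i=0$; assume it for $i$. Let $v\in\ker(\Theta_{i+1}\to\Theta_0)$ and $j\ge i+1$. The image of $v$ in $\Theta_i$ comes from $\Theta_j$. Hence $v$ is congruent modulo $W_{i+1,j}$ to an element of $\ker(\Theta_{i+1}\to\Theta_i)$. This kernel lies in $W_{i+1,j}$ by Lemma \ref{mod}(4) and (\ref{arcs}), which completes the induction. It follows that $\Theta_j\to\Theta_i$ is surjective whenever $j\ge i\ge i_0$.

Finally we prove, by induction on $m$, that for all $j\ge i\ge i_0$ every $m$-jet of $X_i$ over $B_\fp$ lifts to $X_j$. The case $m=1$ has just been done. Assume the statement for $m$. By Lemma \ref{krull}, the $m$-jets over $B_\fp$ of every $X_i$ with $i\ge i_0$ extend by one step. Given an $(m+1)$-jet $\gamma$ of $X_i$, lift its $m$-truncation to $X_j$ and extend it there. The image of the result in $X_i$ differs from $\gamma$ by $vt^{m+1}$, with $v\in\Theta_i$. Correcting by a preimage of $v$ in $\Theta_j$ gives a lift of $\gamma$.

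So, by Lemma \ref{krull}, all jets of $X_i$ over $B_\fp$ extend when $i\ge i_0$. By Lemma \ref{scale}, $\fp\notin Z(X_i)$.
\end{proof}

\begin{teo}\label{approx}
Let $X$ be a homogeneous system over a Noetherian ring $B$, and in the formal case assume Hypothesis \ref{H}. There is $c\ge1$ such that, for every $m\ge1$, the $m$-truncation of each $cm$-jet of $X$ extends to an arc.
\end{teo}

\begin{proof}
We use Noetherian induction on the closed set $Z(X)$. If it is empty, every jet extends by one step, and hence to an arc. Otherwise, Proposition \ref{drop} gives a homogeneous system $X_i$ with $Z(X_i)\subsetneq Z(X)$. Let $c'$ be a constant for $X_i$. By repeated use of Lemma \ref{mod}(1), there is $c''$ such that the $c'm$-truncation of each $c''c'm$-jet of $X$ lifts to $X_i$. The $m$-truncation of the lift extends to an arc of $X_i$, and its image is the required arc of $X$.
\end{proof}

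\section{Finiteness of leaps}

We return to a Noetherian $k$-algebra $A$ satisfying one of the conditions (a), (b), (c) of the introduction. We apply Section 3 with $B=A$, in the algebraic case for (a) and in the formal case for (b) and (c).

\begin{lem}\label{hyp}
In cases (b) and (c), the ring $A$ satisfies Hypothesis \ref{H}.
\end{lem}

\begin{proof}
Let $R=A/\fp$ have characteristic $p$. In case (b), $R$ is a finite torsion-free $R^p$-module. So there is a nonzero $R^p$-linear map $R\to R^p$, which we compose with the $p$-th root.

In case (c), Cohen's theorem shows that $R$ is finite over a power series subring $S=\kappa[[z]]$, with $\kappa$ a field. The operator $\Phi$ of Proposition \ref{smooth}, built from a nonzero $p^{-1}$-linear map of $\kappa$, is a nonzero $p^{-1}$-linear map of $S$. Choose a nonzero $S$-linear map $\lambda:R\to S$. Its image contains $s^pS$ for some $s\ne0$, so $\Phi\lambda\ne0$. The map
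$$\phi:R\to\Hom_S(R,S),\qquad\phi(b)(a)=\Phi\lambda(a^pb),$$
is nonzero and additive, and satisfies $\phi(a^pb)=a\phi(b)$. Its target is a finite torsion-free $R$-module of rank one, so it embeds in $R$.
\end{proof}

\begin{lem}\label{system}
There is a homogeneous system over $A$ whose $m$-jets are identified with $\HS_k(A;m)$ for $1\le m\le\infty$, compatibly with truncation.
\end{lem}

\begin{proof}
It suffices to treat finite $m$ and pass to the limit.

In cases (a) and (c), write $A=U/J$, where $U$ is a localization of $k[x]$ or $U=k[[x]]$, respectively. Let $\xi$ be the image of $x$ in $A$. Taylor expansion gives a $k$-algebra map $U\to P=A\{y\}$, $f\mapsto f(\xi+y)$. Let $I\subseteq(y)$ be the ideal generated by the image of $J$. A Hasse-Schmidt derivation $D$ of $A$ is determined by $\gamma=\varphi_D(\xi)-\xi$, through the formula $\varphi_D(f(\xi))=f(\xi+\gamma)$. In case (c) this uses that each $D_i$ is $(x)$-adically continuous, by the Leibniz rule. The tuples $\gamma$ which occur are exactly the jets of $(P,I)$.

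Given an $m$-jet $\gamma$, lift it to a tuple $\tilde\gamma(x,t)$ in $tU[|t|]_m$. For $f\in J$, the coefficients of $f(x+\tilde\gamma)$ lie in $J$. Applying Taylor expansion, we see that $\sigma=y+\tilde\gamma(\xi+y,t)$ defines an $I$-logarithmic Hasse-Schmidt derivation of $P$ over $A$. Its value at $y=0$ is $\gamma$, so the system is homogeneous.

In case (b), view $C=A\otimes_kA$ as an $A$-algebra through the first factor. Let $J$ be the kernel of the multiplication $C\to A$, and let $\hat C$ be the $J$-adic completion. If $\xi_1,\dots,\xi_n$ generate $A$ over $A^p$, the elements $1\otimes\xi_i-\xi_i\otimes1$ generate $J/J^2=\Omega_{A/k}$. Sending the $y_i$ to them defines a surjection $P=A[[y]]\to\hat C$. Its kernel $I$ satisfies $P/(I+(y)^{m+1})=C/J^{m+1}$ for all $m$. So the $m$-jets are the $A$-algebra maps $C\to A[|t|]_m$ lifting the multiplication, that is, the elements of $\HS_k(A;m)$.

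For such an element $D$, the family $1\otimes D$ is a Hasse-Schmidt derivation of $C$ over $A$. It extends to $\hat C=P/I$ by continuity. Lifting the images of the $y_i$ gives an element of $\HS_A(\log I;m)$ whose jet corresponds to $D$.
\end{proof}

\begin{teo}\label{main}
Let $A$ be a Noetherian $k$-algebra satisfying (a), (b) or (c). Then $A$ has finitely many leaps. Let $c$ be the largest one, or $c=1$ if there are none. For every $m\ge1$ and every $D\in\HS_k(A;cm)$, the truncation $\tau_mD$ is $\infty$-integrable, and $cm$ is the least length with this property. In particular $\IDer_k(A;c)=\IDer_k(A;\infty)$.
\end{teo}

\begin{proof}
By Lemmas \ref{hyp} and \ref{system}, Theorem \ref{approx} applies. Its case $m=1$ gives an integer $c_0$ with $\IDer_k(A;c_0)=\IDer_k(A;\infty)$. So no leap exceeds $c_0$. The remaining assertions are Proposition \ref{sharp}.
\end{proof}

Over an algebraically closed field, the next statement is in \cite{Mi2}.

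\begin{cor}
In cases (a) and (b) we have $S^{-1}\IDer_k(A;\infty)=\IDer_k(S^{-1}A;\infty)$ for every multiplicative set $S\subseteq A$. Hence the $\infty$-integrable derivations form a coherent sheaf on any scheme locally of finite type over a Noetherian ring.
\end{cor}

\begin{proof}
In these cases, the jets over $S^{-1}A$ of the system of Lemma \ref{system} are the Hasse-Schmidt derivations of $S^{-1}A$. So Lemma \ref{scale} gives $S^{-1}\IDer_k(A;m)=\IDer_k(S^{-1}A;m)$ for finite $m$. Theorem \ref{main} applies to both $A$ and $S^{-1}A$, and we take $m$ large.
\end{proof}

\begin{cor}\label{sets}
Let $k$ be a ring and $\Sigma$ a set of integers greater than $1$. Then $\Sigma$ is the set of leaps of a $k$-algebra if and only if each of its elements is a power of a prime not invertible in $k$. If $k$ is Noetherian, $\Sigma$ is the set of leaps of a finitely generated $k$-algebra if and only if, in addition, it is finite.
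\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{pp} and Theorem \ref{main}. Conversely, for $q=p^a\in\Sigma$ choose a maximal ideal $\fm$ of $k$ containing $p$, and put $A_q=(k/\fm)[x]/(x^q)$. The assignment $x\mapsto x+\sum u_it^i$ defines a Hasse-Schmidt derivation of length $m$ exactly when $\sum u_i^qt^{iq}\equiv0\bmod t^{m+1}$. For $m<q$ this is no condition. For $m\ge q$ it forces $u_1^q=0$, and then $x\mapsto x+u_1t$ is an $\infty$-integral. So $q$ is the only leap of $A_q$.

Hasse-Schmidt derivations fix idempotents, so those of a product act factor by factor. Hence the set of leaps of $\prod_{q\in\Sigma}A_q$ is $\Sigma$.
\end{proof}

\begin{ej}
Each of the following algebras has infinitely many leaps.

\smallskip
1. \emph{Noetherian, but not essentially of finite type.} Let $A=\mathbb F_p(x_1,x_2,\dots)$ and $k=\mathbb F_p(x_1^p,x_2^{p^2},\dots)$. The derivation $\partial/\partial x_i$ is $(p^i-1)$-integrable, by $x_i\mapsto x_i+t$. It is not $p^i$-integrable, since an integral would not fix $x_i^{p^i}$.

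\smallskip
2. \emph{Of finite type, but not Noetherian.} Let $k=\prod_{i\ge1}\mathbb F_p$, with coordinate idempotents $e_i$, and let $A=k[x]/(e_ix^{p^i}\mid i\ge1)$. The direct factor $e_iA=\mathbb F_p[x]/(x^{p^i})$ has a leap at $p^i$.

\smallskip
3. \emph{A quotient of a power series ring over a Noetherian ring.} Let $k$ be the localization of $\mathbb F_p[u_i^2,u_i^3\mid i\ge1]$ at the complement of the union of the prime ideals $(u_i^2,u_i^3)$. This is Hochster's Noetherian domain \cite{Ho}. These primes give its maximal ideals $\fm_i$, whose intersection is zero. We have $u_j\in k_{\fm_i}$ exactly when $j\ne i$. Put
$$A=k[[x,z]]\Big/\Bigl(z^p-\sum_{i\ge1}u_i^px^{p^{i+1}}\Bigr).$$
The Hasse-Schmidt derivations of length $m$ are the maps $(x,z)\mapsto(x+\xi,z+\zeta)$, with $\xi,\zeta\in tA[|t|]_m$ and $\zeta^p=\sum u_i^p\xi^{p^{i+1}}$. Let $\mathfrak c_m\subseteq k$ be the ideal of the values $\delta(x)|_{x=z=0}$, for $\delta\in\IDer_k(A;m)$. It contains $s=\prod_{i\le m}u_i^2\ne0$, as one sees from $\xi=st$ and $\zeta=\sum_{i\le m}u_i(st)^{p^i}$.

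Now let $m\ge p^{i+1}$. Set $x=z=0$ in the equation for $(\xi,\zeta)$, and take $p$-th roots of the coefficients of $t^{p^{i+1}}$. This gives
$$\zeta_{p^i}=\sum_{j=1}^iu_j\,\xi_{p^{i-j}}^{\,p^j}.$$
So $u_i\xi_1^{p^i}\in k_{\fm_i}$, which forces $\xi_1\in\fm_i$. The nonzero ideals $\mathfrak c_m$ therefore have zero intersection, and the chain $\IDer_k(A;m)$ is not stationary.
\end{ej}

\end{document}
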